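\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Complete families of strongly semistable bundles]{Complete families of strongly semistable vector bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

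\begin{document}

\begin{abstract}
We determine the largest dimension of a complete family of strongly semistable vector bundles of rank $r$ and degree $0$ on a curve of genus $g\geqslant 2$ in positive characteristic. It is equal to $rg$, for every curve and every characteristic. We also prove a bound in arbitrary degree. We apply the theorem to the reductions of a family of semistable bundles defined over a number field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In positive characteristic, the Frobenius pull-back of a semistable vector bundle on a curve of genus at least $2$ may be unstable, as the examples of Gieseker \cite{Gi} show. A bundle is called \emph{strongly semistable} if all its iterated Frobenius pull-backs are semistable. This condition is equivalent to the nefness of the normalized tautological class \cite{Mi}. For a bundle of degree $0$ over a finite field, it holds exactly when the bundle becomes trivial on a finite cover \cite{LS}. Joshi, Ramanan, Xia and Yu \cite{JRXY} described the semistable bundles of rank $2$ which are destabilized by the Frobenius morphism in characteristic $2$ (see also \cite{LZ}). Lange and Pauly \cite{LP} proved that such bundles exist on every curve of genus at least $2$ in every positive characteristic, and they counted them in genus $2$, as did Osserman \cite{Os}. For higher rank we refer to \cite{MP,JP}, and for the density of Frobenius periodic bundles to \cite{DM}. Complete families appear in the work \cite{MS} of Mehta and Subramanian, who showed that the functor of Frobenius trivial bundles is not proper.

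This article concerns the following question: how large can a complete family of strongly semistable bundles be? It is the analogue of the problem of complete subvarieties in the moduli spaces of curves and of abelian varieties \cite{Di,KS}, with the bundles that are not strongly semistable in the role of the boundary. To our knowledge it has not been studied in this form. The results above provide such bundles in the whole moduli space, whereas we need to find one in an arbitrary subvariety of large dimension.

Let $k$ be an algebraically closed field of characteristic $p>0$, let $C$ be a smooth connected projective curve of genus $g\geqslant 2$ over $k$, and let $F:C\to C$ be the absolute Frobenius morphism. We denote by $M_C(r,d)$ the moduli space of semistable vector bundles of rank $r\geqslant 1$ and degree $d$ on $C$. It is an irreducible projective variety of dimension $r^2(g-1)+1$, whose closed points are the S-equivalence classes of semistable bundles \cite{Se}. An extension of two bundles of the same slope is semistable if and only if both of them are. Hence the semistability of $(F^e)^*E$ depends only on the class of $E$. We call a closed subset of $M_C(r,d)$ \emph{strongly semistable} if all its closed points are. Our main result is the following (see Corollary \ref{cor:zero}).

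\begin{theo}\label{thm:zero}
Let $Z$ be a closed subset of $M_C(r,0)$ such that $\dim(Z)>rg$.
\begin{enumerate}[label=\rm(\arabic*)]
\item The set $Z$ contains the class of a bundle $E$ such that $(F^{rg})^*E$ is not semistable.
\item There is a constant $q_0(g,r)$, depending only on $g$ and $r$, such that the same holds with $F^e$ in place of $F^{rg}$ whenever $p^e\geqslant q_0(g,r)$. In particular, one Frobenius pull-back suffices if $p\geqslant q_0(g,r)$.
\end{enumerate}
The largest dimension of a strongly semistable closed subset of $M_C(r,0)$ is exactly $rg$. If the determinant is fixed, it is exactly $(r-1)g$.
\end{theo}

The dimension $rg$ is attained by the direct sums of line bundles. It is linear in the rank, while the dimension of the moduli space is quadratic. In arbitrary degree, our bound depends on the class of $p$ modulo $r$. Let $\delta_p(r,d)$ be the least positive integer which is congruent modulo $r$ to $p^ed$ or to $-p^ed$ for infinitely many $e$. It lies between $\gcd(r,d)$ and $r$.

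\begin{theo}\label{thm:general}
Every strongly semistable closed subset $Z$ of $M_C(r,d)$ satisfies
\[\dim(Z)\leqslant r(g-1)+\delta_p(r,d).\]
Put $h=\gcd(r,d)$. If $p$ does not divide $r/h$, and if $d/h$ or $-d/h$ is congruent to a power of $p$ modulo $r/h$, then $\delta_p(r,d)=h$ and the bound is attained.
\end{theo}

For example, if $r\in\{2,3,4,6\}$ and $p\nmid r$, then the largest dimension is $r(g-1)+\gcd(r,d)$ for every $d$. We do not prove that the bound is optimal for the remaining triples $(r,d,p)$, and we do not compute $q_0(g,r)$. Example \ref{ex:two} shows that one Frobenius pull-back does not suffice in every characteristic.

The proof combines two known devices. The first one, used in \cite{JRXY,LP}, is the adjunction which turns a morphism from a line bundle $B$ to $(F^e)^*E$ into a section of $E\otimes F^e_*(B^{-1})$. The second one underlies Mumford's relations in the cohomology of the moduli space \cite[\S9]{AB} and the existence theorem for special divisors \cite{KL}: if no member of a family has a section, then the first cohomology groups form a vector bundle, whose Chern classes vanish above its rank. Suppose that $d=0$ and $\deg(B)=1$. On a complete strongly semistable family, the groups $H^1(C,E\otimes F^e_*(B^{-1}))$ form a vector bundle. Its rank is $rg$ for every $e$, although the rank of $F^e_*(B^{-1})$ is $p^e$. On the other hand, its $m$-th Chern class is a polynomial in $p^e$, whose leading coefficient is a positive multiple of the $m$-th power of the theta class. Hence this power vanishes numerically for $m=rg+1$, which bounds the dimension. To obtain $q_0(g,r)$, we bound the roots of the polynomial independently of the subvariety and of the curve. The intermediate result, Theorem \ref{thm:BN}, holds in every characteristic.

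\medskip

Miyaoka \cite{Mi} asked whether a semistable bundle in characteristic $0$ has strongly semistable reduction at infinitely many primes. Brenner \cite{Br} showed that the reduction may fail to be strongly semistable at infinitely many primes (see \cite{La2} for recent work on reduction modulo $p$). Theorem \ref{thm:zero} implies that, in a large complete family, this failure occurs at every prime of good reduction (see Theorem \ref{thm:reduction}).

\begin{theo}
Let $X$ be a smooth connected projective curve of genus $g\geqslant 2$ over $\overline{\QQ}$, and let $Z$ be an irreducible closed subset of $M_X(r,0)$ of dimension $>rg$. For every finite place of $\overline{\QQ}$ at which $X$ has good reduction, the points of $Z(\overline{\QQ})$ whose semistable reduction on the smooth model is not strongly semistable are Zariski dense in $Z$.
\end{theo}

Section \ref{sec:BN} contains the Chern class computation and the uniform bound for the roots. In Section \ref{sec:dimension} we deduce the upper bounds and construct the families which attain them. Section \ref{sec:reduction} treats reduction modulo $p$. The appendix provides a projective substitute for a universal family, which need not exist on $M_C(r,d)$.

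\section{Twisted Brill--Noether loci on a complete family}\label{sec:BN}

In this section the algebraically closed field $k$ has arbitrary characteristic. We keep the curve $C$ of genus $g\geqslant 2$, choose a point $x\in C(k)$, and write $M=M_C(r,d)$ and $\chi=d-r(g-1)$. Until Theorem \ref{thm:BN} we assume that $0\leqslant d<r$. Varieties and subvarieties are integral, and subvarieties are closed.

\subsection{Classes associated with a family}

\begin{defi}
A \emph{family} over a projective variety $P$ is a vector bundle $\EE$ on $C\times P$ whose restriction $\EE_y$ to $C\times\{y\}$ is semistable of rank $r$ and degree $d$ for every $y\in P(k)$. We denote by $\rho:P\to M$ the classifying morphism and by $\pi:C\times P\to P$ the projection. For $z\in C(k)$, we denote by $\EE^z$ the restriction of $\EE$ to $\{z\}\times P$.
\end{defi}

Let $\EE$ be a family over $P$. By semistability, the bundles $\EE_y((2g-1)x)$ have no first cohomology. So $\KK=\pi_*\big(\EE((2g-1)x)\big)$ is a vector bundle of rank $d+rg$, whose formation commutes with base change. In the Grothendieck group of vector bundles on $P$ we put
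\[\Gamma=[R\pi_*\EE]=[\KK]-(2g-1)[\EE^x],\qquad \alpha=\chi[\EE^x]-r\Gamma,\]
and we let $\theta$ be the line bundle $\det(\alpha)$. In intersection numbers we identify a line bundle with its first Chern class. We use the following classical fact.

\begin{enumerate}[label=$(\Theta)$]
\item A positive power of $\theta$ is the pull-back by $\rho$ of a very ample line bundle on $M$.
\end{enumerate}

Indeed, up to a power, $\theta$ comes from the polarization which $M$ receives from its construction by geometric invariant theory. We refer to \cite{DN}, \cite{Fa} and \cite[\S8.1]{HL}.

Let $H$ be a very ample line bundle on $P$ and let $W$ be a subvariety of $P$ of dimension $w$. It follows from $(\Theta)$ that, for $0\leqslant j\leqslant w$,
\begin{equation}\label{eq:numdim}
(\theta^j\cdot H^{w-j}\cdot W)>0\quad\Longleftrightarrow\quad j\leqslant\dim\rho(W).
\end{equation}

\subsection{The polynomial attached to a subvariety}

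Let $m\geqslant 1$ be an integer and let $t$ be an indeterminate. Denote by $c(\cdot)$ the total Chern class. The homogeneous part of degree $m$ of
\begin{equation}\label{eq:exp}
\exp\Big(\frac tr\log c(\alpha)+\frac{m-1}{r}\log c(\EE^x)\Big)
\end{equation}
has the form $\gamma_0+\gamma_1t+\dots+\gamma_mt^m$. Each $\gamma_j$ is a homogeneous polynomial of degree $m$ in the Chern classes of $\KK$ and $\EE^x$, with rational coefficients depending only on $g$, $r$, $d$ and $m$. The series $\log c(\alpha)$ has no constant term and its term of degree one is $\theta$. Therefore
\begin{equation}\label{eq:leading}
\gamma_m=\frac{\theta^m}{r^m\,m!}.
\end{equation}

\begin{defi}
Let $W$ be a subvariety of $P$ of dimension $w$ such that $\dim\rho(W)=m$. We put
\[Q_W(t)=\sum_{j=0}^m(\gamma_j\cdot H^{w-m}\cdot W)\,t^j\in\QQ[t].\]
\end{defi}

\begin{prop}\label{prop:poly}
The polynomial $Q_W$ has the following properties.
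\begin{enumerate}[label=\rm(\arabic*)]
\item Its degree is exactly $m$.
\item If $r$ divides $m-1$, then $Q_W(0)=0$.
\item Let $G$ be a vector bundle on $C$. Assume that $\chi(C,\EE_y\otimes G)=1-m$ and $H^0(C,\EE_y\otimes G)=0$ for every $y\in W(k)$. Then $Q_W(\rk G)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:numdim} and \eqref{eq:leading}. If $r$ divides $m-1$, the value of \eqref{eq:exp} at $t=0$ is the total Chern class of the direct sum of $(m-1)/r$ copies of $\EE^x$. This bundle has rank $m-1$, so that $\gamma_0=0$.

We now prove (3). Put $t=\rk(G)$ and $a=\deg(G)$. The Riemann--Roch formula gives
\begin{equation}\label{eq:RR}
t\chi+ra=1-m.
\end{equation}
We restrict the family to $W$. Since $H^0$ vanishes on all fibres, the theorem on cohomology and base change shows that $\pi_*(\EE\otimes G)=0$ and that $\mathcal R=R^1\pi_*(\EE\otimes G)$ is a vector bundle of rank $m-1$ on $W$. In particular,
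\begin{equation}\label{eq:vanish}
(c_m(\mathcal R)\cdot H^{w-m}\cdot W)=0.
\end{equation}

Write $\det(G)=\OO_C(\sum_in_iz_i)$, with $\sum_in_i=a$. In the Grothendieck group of $C$ one has $[G]=t[\OO_C]+\sum_in_i[\OO_{z_i}]$, and hence
\[[\mathcal R]=-t\Gamma-\sum_in_i[\EE^{z_i}].\]
The bundles $\EE^z$ on $W$ form a family parametrized by the connected curve $C$, and Chern numbers are constant in such a family \cite[\S10.2]{Fu}. Therefore the left-hand side of \eqref{eq:vanish} does not change if we replace each $z_i$ by $x$. By \eqref{eq:RR}, this replaces $[\mathcal R]$ by the class
\[-t\Gamma-a[\EE^x]=\frac tr\,\alpha+\frac{m-1}{r}\,[\EE^x],\]
where the equality is taken with rational coefficients. The total Chern class of this class is \eqref{eq:exp}. Thus \eqref{eq:vanish} reads $Q_W(t)=0$.
\end{proof}

\subsection{A uniform bound for the roots}

\begin{defi}\label{def:complexity}
Let $N\geqslant 1$ be an integer. We say that $(C,x)$ has \emph{complexity at most $N$} if there are a subvariety $P$ of $\PP^N\times\PP^N$ and a family $\EE$ over $P$ which satisfy the following conditions, where $H=\OO(1,1)|_P$.
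\begin{enumerate}[label=\rm(\alph*)]
\item The morphism $\rho:P\to M$ is surjective.
\item One has $\OO(1,0)|_P\simeq\theta^{\otimes l}$ for some $l\in\{1,\dots,N\}$.
\item For each $\GG\in\{\KK,\EE^x\}$, there is $b\in\{0,\dots,N\}$ such that $\GG\otimes H^{\otimes b}$ and $H^{\otimes N}\otimes\det(\GG\otimes H^{\otimes b})^{-1}$ are globally generated.
\item The degree of $P$ with respect to $H$ is at most $N$.
\end{enumerate}
\end{defi}

This property is preserved when $N$ increases. Every pointed curve has it for some $N$. Indeed, Proposition \ref{prop:family} gives a family satisfying (a). We embed $P$ by combining the morphism given by $(\Theta)$ with any projective embedding, and (c) then follows from Serre's theorem.

\begin{lemm}\label{lem:uniform}
There is an integer $N$, depending only on $g$ and $r$, such that every pointed curve of genus $g$ over every algebraically closed field has complexity at most $N$.
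\end{lemm}

\begin{proof}
Since $d$ takes finitely many values, we may fix it. There is a scheme $S$ of finite type over $\ZZ$, carrying a smooth projective curve with a section, such that every pointed curve of genus $g$ over an algebraically closed field $k$ is the fibre at a point of $S(k)$. One may take the universal curve over the Hilbert scheme of smooth tricanonical curves. By Noetherian induction, it suffices to bound the complexity on a dense open subset of each integral closed subscheme $S'$ of $S$.

Choose data as in Definition \ref{def:complexity} for the geometric generic fibre over $S'$. They extend over an integral scheme $S''$ of finite type over $\ZZ$ which dominates $S'$. After shrinking $S''$, we may assume that the extension of $P$ is flat over $S''$ with geometrically integral fibres, and that (b) and (c) hold over $S''$. Since semistability is an open condition and $P$ is proper over $S''$, we may also assume that all members of the extended family are semistable.

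By flatness, (d) holds on every geometric fibre. Put $n=r^2(g-1)+1$. The number $(\theta^n\cdot H^{\dim(P)-n}\cdot P)$ is positive on the geometric generic fibre, and hence on every geometric fibre. By \eqref{eq:numdim}, the image of $\rho$ has dimension $n$ on every such fibre. Since this image is closed and the moduli space is irreducible of dimension $n$, condition (a) holds as well.

Finally, the image of $S''$ contains a dense open subset of $S'$, and every point of this subset with values in an algebraically closed field lifts to $S''$.
\end{proof}

\begin{lemm}\label{lem:chern}
Let $P$ and $\EE$ be as in Definition \ref{def:complexity}. There is a constant $A$, depending only on $g$, $r$, $m$ and $N$, such that every subvariety $W$ of $P$ of dimension $w\geqslant m$ satisfies
\[\big|(\gamma_j\cdot H^{w-m}\cdot W)\big|\leqslant A\,(H^w\cdot W)\qquad(0\leqslant j\leqslant m).\]
\end{lemm}

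\begin{proof}
We express the Chern classes of $\KK$ and $\EE^x$ in terms of $H$ and of the Chern classes of the two globally generated twists given by (c). Then $(\gamma_j\cdot H^{w-m}\cdot W)$ becomes a linear combination of numbers
\begin{equation}\label{eq:monomial}
\big(c_{j_1}(\GG_1)\cdots c_{j_s}(\GG_s)\cdot H^{w-j_1-\dots-j_s}\cdot W\big),\qquad j_1+\dots+j_s\leqslant m,
\end{equation}
where each $\GG_i$ is one of these twists. The coefficients and the number of terms are bounded in terms of $g$, $r$, $m$ and $N$.

Globally generated bundles define a morphism from $W$ to a product of Grassmannians. A general translate of a product of Schubert varieties meets the image of $W$ properly, in any characteristic \cite{Kl}. Hence every product of Schur classes of such bundles has non-negative degree on $W$. By Pieri's formula, $c_1^{\,j}-c_j$ is a sum of Schur classes. It follows that \eqref{eq:monomial} is non-negative and at most
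\[\big(c_1(\GG_1)^{j_1}\cdots c_1(\GG_s)^{j_s}\cdot H^{w-j_1-\dots-j_s}\cdot W\big).\]
The classes $c_1(\GG_i)$ and $NH-c_1(\GG_i)$ are nef, so the last number is at most $N^m(H^w\cdot W)$.
\end{proof}

The polynomial $Q_W$ depends on $W$, and not only on its image in $M$. The next lemma chooses $W$ so that its degree is controlled by the leading coefficient of $Q_W$.

\begin{lemm}\label{lem:bezout}
Let $P$ and $\EE$ be as in Definition \ref{def:complexity}, and let $Z$ be a subvariety of $M$ of dimension $m$. There is a subvariety $W$ of $P$ such that $\rho(W)=Z$ and, with $w=\dim(W)$,
\[(H^w\cdot W)\leqslant N^{m+1}\binom{m+N}{m}\,(\theta^m\cdot H^{w-m}\cdot W).\]
\end{lemm}

\begin{proof}
Let $\varphi:P\to\PP^N$ be the first projection. By (b), the equivalence \eqref{eq:numdim} also holds with $\varphi$ in place of $\rho$. Hence the images of any subvariety of $P$ by $\varphi$ and by $\rho$ have the same dimension.

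By (a), there is a subvariety $W_0$ of $P$ such that $\rho(W_0)=Z$. Then $Z'=\varphi(W_0)$ has dimension $m$. Let $W$ be an irreducible component of $\varphi^{-1}(Z')$ which contains $W_0$. The variety $\rho(W)$ has dimension $m$ and contains $Z$, so it is equal to $Z$.

Now $W$ is an irreducible component of $P\cap(Z'\times\PP^N)$. B\'ezout's inequality \cite[Example 12.3.1]{Fu}, applied in the Segre embedding, gives
\[(H^w\cdot W)\leqslant N\binom{m+N}{m}\deg(Z').\]
Since $H$ is ample on the generic fibre of $W\to Z'$, the class $\varphi_*(H^{w-m}\cdot W)$ is a positive integral multiple of $[Z']$. The projection formula then yields
\[\deg(Z')\leqslant l^m(\theta^m\cdot H^{w-m}\cdot W).\]
We conclude by using $l\leqslant N$.
\end{proof}

\begin{theo}\label{thm:BN}
For all integers $g\geqslant 2$, $r\geqslant 1$ and $m\geqslant 1$, there is a constant $t_0(g,r,m)$ with the following property. Let $C$ be a smooth connected projective curve of genus $g$ over an algebraically closed field, let $d\in\ZZ$, and let $Z$ be a closed subset of $M_C(r,d)$ of dimension at least $m$. Then there is a polynomial $Q\in\QQ[t]$ of degree $m$ such that:
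\begin{enumerate}[label=\rm(\arabic*)]
\item every complex root of $Q$ has absolute value less than $t_0(g,r,m)$;
\item $Q(0)=0$ if $r$ divides $m-1$;
\item for every vector bundle $G$ on $C$ satisfying
\[(d-r(g-1))\rk(G)+r\deg(G)=1-m\quad\text{and}\quad Q(\rk G)\neq 0,\]
there is a semistable bundle $E$ with class in $Z$ such that $H^0(C,E\otimes G)\neq 0$.
\end{enumerate}
\end{theo}

\begin{proof}
We may replace $Z$ by a subvariety of dimension $m$. By tensoring the bundles $E$ with a line bundle and the bundles $G$ with its inverse, we may also assume that $0\leqslant d<r$. Take $N$ as in Lemma \ref{lem:uniform}, take $W$ as in Lemma \ref{lem:bezout}, and put $Q=Q_W$. Proposition \ref{prop:poly} gives all the assertions except (1).

By Lemmas \ref{lem:chern} and \ref{lem:bezout} and by \eqref{eq:leading}, the quotient of any coefficient of $Q$ by its leading coefficient has absolute value at most
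\[A'=A\,N^{m+1}\binom{m+N}{m}\,r^m\,m!.\]
This number depends only on $g$, $r$ and $m$. By Cauchy's bound for the roots of a polynomial, we can take $t_0(g,r,m)=A'+2$.
\end{proof}

\section{Dimension theorem}\label{sec:dimension}

From now on $k$ has characteristic $p>0$, and the degree $d$ is arbitrary. We put
\[q_0(g,r)=\max_{0\leqslant\delta\leqslant r}t_0\big(g,r,r(g-1)+\delta+1\big).\]

\subsection{Upper bounds}

\begin{theo}\label{thm:main}
Let $\delta\in\{0,\dots,r\}$ and $m=r(g-1)+\delta+1$. Let $Z$ be a closed subset of $M_C(r,d)$ of dimension at least $m$, and let $Q$ be a polynomial given by Theorem \ref{thm:BN}. Let $e\geqslant 1$ be an integer such that
\[p^ed+\delta\equiv 0\pmod r\qquad\text{and}\qquad Q(p^e)\neq 0.\]
Then, for every line bundle $B$ of degree $(p^ed+\delta)/r$ on $C$, there are a semistable bundle $E$ with class in $Z$ and a non-zero morphism $B\to(F^e)^*E$.

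The condition $Q(p^e)\neq 0$ fails for at most $m$ values of $e$, and it holds whenever $p^e\geqslant q_0(g,r)$.
\end{theo}

\begin{proof}
Since $k$ is perfect, the morphism $F^e$ is finite and flat of degree $p^e$. So $G=F^e_*(B^{-1})$ is a vector bundle of rank $p^e$. For every vector bundle $E$ on $C$, the projection formula gives semilinear bijections
\begin{equation}\label{eq:adjunction}
H^i(C,E\otimes G)\simeq H^i\big(C,(F^e)^*E\otimes B^{-1}\big)\qquad(i=0,1),
\end{equation}
and the two sides have the same dimension over $k$. If $E$ has rank $r$ and degree $d$, we obtain
\[\chi(C,E\otimes G)=p^ed-r\deg(B)-r(g-1)=-\delta-r(g-1)=1-m.\]
Thus $G$ satisfies the conditions of Theorem \ref{thm:BN} (3). The resulting section of $E\otimes G$ gives the required morphism by \eqref{eq:adjunction}. The last assertion follows from the degree of $Q$ and the bound for its roots.
\end{proof}

Note that the degree of $B$ exceeds the slope of $(F^e)^*E$ by $\delta/r$. Hence $(F^e)^*E$ is not semistable if $\delta\geqslant 1$. If $\delta=0$ and $r\geqslant 2$, it is not stable.

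\begin{coro}\label{cor:general}
Every strongly semistable closed subset $Z$ of $M_C(r,d)$ has dimension at most $r(g-1)+\delta_p(r,d)$. If the determinant is constant on $Z$, then
\[\dim(Z)\leqslant r(g-1)+\delta_p(r,d)-g.\]
\end{coro}

\begin{proof}
Put $\delta=\delta_p(r,d)$. Duality is an isomorphism from $M_C(r,d)$ to $M_C(r,-d)$ which preserves strong semistability. So we may assume that $p^ed+\delta\equiv 0\pmod r$ for infinitely many $e$. If $\dim(Z)>r(g-1)+\delta$, Theorem \ref{thm:main} applies to all but finitely many of these $e$ and gives a point of $Z$ which is not strongly semistable. This proves the first assertion.

Assume now that the determinant is constant on $Z$. The tensor product morphism $\Pic^0(C)\times Z\to M_C(r,d)$ has finite fibres, because the determinant of $L\otimes E$ determines $L^{\otimes r}$. Its image is therefore a strongly semistable closed subset of dimension $\dim(Z)+g$, to which the first assertion applies.
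\end{proof}

\subsection{Families of maximal dimension}

The following construction is standard.

\begin{prop}\label{prop:example}
Let $h=\gcd(r,d)$ and assume that $p$ does not divide $r/h$. Then $M_C(r,d)$ contains a strongly semistable subvariety of dimension $r(g-1)+h$.
\end{prop}

\begin{proof}
Write $r=hr_1$ and $d=hd_1$. A point of exact order $r_1$ in $\Pic^0(C)$ defines a connected cyclic \'etale cover $f:C'\to C$ of degree $r_1$. The genus of $C'$ is $r_1(g-1)+1$. For line bundles $L_1,\dots,L_h$ of degree $d_1$ on $C'$, the bundle
\[E=f_*L_1\oplus\dots\oplus f_*L_h\]
has rank $r$ and degree $d$. The bundle $f^*E$ is the direct sum of the Galois conjugates of the $L_i$. Hence, for every $e\geqslant 0$, the pull-back of $(F^e)^*E$ to $C'$ is a direct sum of line bundles of degree $p^ed_1$. It is thus semistable, and so is $(F^e)^*E$.

We obtain a morphism $\Pic^{d_1}(C')^h\to M_C(r,d)$ whose image is closed and strongly semistable. The class of $E$ determines the class of $f^*E$, and hence determines the $L_i$ up to finitely many choices. So the morphism has finite fibres, and its image has dimension $h(r_1(g-1)+1)$.
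\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The inequality is Corollary \ref{cor:general}. Under the additional hypotheses, $p^e(d/h)$ is congruent to $1$ or $-1$ modulo $r/h$ for infinitely many $e$. Hence $\delta_p(r,d)=h$, and Proposition \ref{prop:example} shows that the bound is attained.
\end{proof}

\begin{coro}\label{cor:zero}
Let $Z$ be a closed subset of $M_C(r,0)$ of dimension $>rg$, and let $e\geqslant 1$ be an integer such that $e\geqslant rg$ or $p^e\geqslant q_0(g,r)$. Then $Z$ contains the class of a bundle $E$ such that $(F^e)^*E$ is not semistable.

The largest dimension of a strongly semistable closed subset of $M_C(r,0)$ is $rg$. For any fixed determinant, it is $(r-1)g$.
\end{coro}

\begin{proof}
We apply Theorem \ref{thm:main} with $\delta=r$ and $m=rg+1$. The congruence holds for every $e$, which settles the case $p^e\geqslant q_0(g,r)$.

By Theorem \ref{thm:BN} (2), one has $Q(0)=0$. Moreover, let $G$ be a line bundle of degree $-1$. Every semistable bundle $E$ of rank $r$ and degree $0$ satisfies $\chi(C,E\otimes G)=-rg=1-m$ and $H^0(C,E\otimes G)=0$. So Theorem \ref{thm:BN} (3) shows that $Q(1)=0$. Since $Q$ has degree $rg+1$, it has at most $rg-1$ other roots. Hence $Q(p^{e'})\neq 0$ for some $e'\in\{1,\dots,rg\}$, and $Z$ contains the class of a bundle $E$ such that $(F^{e'})^*E$ is not semistable. A destabilizing subsheaf remains destabilizing after a Frobenius pull-back. This settles the case $e\geqslant rg$.

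The upper bounds $rg$ and $(r-1)g$ follow from Corollary \ref{cor:general}, since $\delta_p(r,0)=r$. They are attained by the direct sums of $r$ line bundles of degree $0$, and by those among them which have the prescribed determinant.
\end{proof}

\begin{rema}
Call a bundle \emph{strongly stable} if it is stable and all its iterated Frobenius pull-backs are stable. Let $r\geqslant 2$. The case $\delta=0$ of Theorem \ref{thm:main} shows that a closed subset of $M_C(r,0)$ consisting of strongly stable bundles has dimension at most $r(g-1)$.

This bound is attained if $r$ is a prime different from $p$ and $k$ is uncountable. Let $f:C'\to C$ be a connected cyclic \'etale cover of degree $r$, with Galois group generated by $\sigma$. For $L\in\Pic^0(C')$, the bundle $f_*L$ is stable as soon as $\sigma^*L\not\simeq L$, since the conjugates of $L$ are then pairwise non-isomorphic. Moreover $(F^e)^*f_*L\simeq f_*(L^{\otimes p^e})$. The image of the endomorphism $\sigma^*-1$ of $\Pic^0(C')$ is a non-zero abelian variety. A very general hyperplane section $D$ of it avoids the countable set of points killed by a power of $p$. The bundles $f_*L$ with $(\sigma^*-1)(L)\in D$ are then strongly stable, and they form a closed subset of dimension $r(g-1)$.
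\end{rema}

\begin{exem}\label{ex:two}
The condition on $e$ in Corollary \ref{cor:zero} cannot be omitted. Take $g=p=2$ and $r=3$. Let $E$ be a semistable bundle with trivial determinant such that $F^*E$ is not semistable. After replacing $E$ by its dual if necessary, $F^*E$ has a quotient line bundle $L$ of degree at most $-1$. By adjunction there is a non-zero morphism $E\to F_*L$. The bundle $F_*L$ has rank $2$ and degree $\deg(L)+1$, and it is stable by \cite{LP}. Hence $\deg(L)=-1$, the morphism is surjective, and $E$ is S-equivalent to $F_*L\oplus\det(F_*L)^{-1}$.

So the classes of such bundles lie in a closed subset of dimension at most $2$ of the moduli space with trivial determinant, which has dimension $8$. The intersection of three general hyperplane sections avoids this subset and has dimension $5$. Tensoring with $\Pic^0(C)$, we obtain a closed subset of $M_C(3,0)$ of dimension $7>rg$ on which the first Frobenius pull-back is everywhere semistable.
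\end{exem}

\section{Reduction of a family over a number field}\label{sec:reduction}

In this section $X$ is a smooth connected projective curve of genus $g\geqslant 2$ over $\overline{\QQ}$. We fix a place $v$ of $\overline{\QQ}$ above a prime $p$ at which $X$ has good reduction. We denote by $k=\overline{\mathbb F}_p$ its residue field, and by $C$ the special fibre of the smooth model of $X$.

Choose a number field $K$ over which $X$ is defined and has good reduction at $v$, and let $R$ be the valuation ring of $v$ in $K$. By \cite{Ma} and \cite[Theorem 4.1]{La1}, the semistable bundles of rank $r$ and degree $0$ on the fibres of the smooth model have a moduli scheme $\mathcal M$ which is projective over $R$. Its geometric points are the S-equivalence classes of such bundles, and its geometric generic fibre is $M_X(r,0)$. In particular, the natural morphism $M_C(r,0)\to\mathcal M_k$ is bijective, and hence finite. The valuative criterion of properness gives a specialization map
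\[\operatorname{sp}_v:M_X(r,0)(\overline{\QQ})\longrightarrow M_C(r,0)(k).\]
By Langton's theorem \cite{Lt}, every semistable bundle $E$ on $X$ extends to a vector bundle on the smooth model whose special fibre is semistable. The class of this special fibre is $\operatorname{sp}_v([E])$.

\begin{theo}\label{thm:reduction}
Let $Z$ be a subvariety of $M_X(r,0)$ of dimension $>rg$, and let $e\geqslant 1$ be an integer such that $e\geqslant rg$ or $p^e\geqslant q_0(g,r)$. Then the points $z\in Z(\overline{\QQ})$ such that the pull-back of $\operatorname{sp}_v(z)$ by $F^e$ is not semistable are Zariski dense in $Z$.
\end{theo}

\begin{proof}
We enlarge $K$ so that $Z$ is defined over it, and we let $\mathcal Z$ be its closure in $\mathcal M$. This scheme is flat and projective over $R$, so its special fibre has dimension $\dim(Z)$. The inverse image of $\mathcal Z_k$ in $M_C(r,0)$ is a closed subset of the same dimension. By Corollary \ref{cor:zero}, there is a point $b\in\mathcal Z(k)$ whose pull-back by $F^e$ is not semistable. After enlarging $K$ again, we may assume that $b$ is rational over the residue field of $R$.

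It remains to show that every non-empty open subset $U$ of $Z$ contains a point specializing to $b$. Replacing $U$ by the intersection of its finitely many Galois conjugates, we may assume that it is defined over $K$. It is then a dense open subset of the integral scheme $\mathcal Z$. The punctured spectrum of the Noetherian local domain $\OO_{\mathcal Z,b}$ is a Jacobson scheme, so one of its closed points belongs to $U$. This gives a closed point of $U$ whose closure in $\mathcal Z$ contains $b$. Its residue field is a finite extension of $K$, and it specializes to $b$ at some place of this field above $v|_K$. An embedding of this field into $\overline{\QQ}$ over $K$ along which $v$ induces that place provides the required point.
\end{proof}

\begin{rema}
The condition on the dimension is optimal for every $X$ and every $v$. Indeed, the direct sums of $r$ line bundles of degree $0$ form a subvariety of dimension $rg$, and they specialize to direct sums of line bundles of degree $0$.
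\end{rema}

\appendix

\section{A projective family of semistable bundles}

We construct here the family used in Section \ref{sec:BN}. The field $k$ has arbitrary characteristic. The argument rests on the familiar description of extensions between stable bundles of adjacent slopes (compare \cite{Ra}).

Write $r=hr_1$ and $d=hd_1$ with $h=\gcd(r,d)$, and choose integers $r_0\geqslant 1$ and $d_0$ such that $r_0d_1-r_1d_0=1$. For a coherent sheaf $G$ on $C$, put
\[\ell(G)=r_1\deg(G)-d_1\rk(G).\]
The function $\ell$ is additive in exact sequences, takes integral values, and is positive on non-zero torsion sheaves. A vector bundle $G$ with $\ell(G)=-1$ is stable if and only if every non-zero subsheaf $G'$ satisfies $\ell(G')\leqslant-1$. Indeed, for $0<\rk(G')<\rk(G)$, the inequality $\ell(G')/\rk(G')<-1/\rk(G)$ is equivalent to $\ell(G')\leqslant-1$, and for subsheaves of full rank the condition is automatic.

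We fix a stable bundle $E_0$ of rank $r_0$ and degree $d_0$, so that $\ell(E_0)=-1$.

\begin{lemm}\label{lem:extension}
\begin{enumerate}[label=\rm(\arabic*)]
\item Let $E'$ be a stable bundle of rank $r+r_0$ and degree $d+d_0$. Every non-zero morphism $u:E_0\to E'$ is injective, and its cokernel is a semistable vector bundle of rank $r$ and degree $d$.
\item Every stable bundle of rank $r$ and degree $d$ is such a cokernel.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) One has $\ell(E')=-1$. If the kernel of $u$ were non-zero, it would satisfy $\ell\leqslant-1$, and the image would be a non-zero subsheaf of $E'$ with $\ell\geqslant 0$. This is impossible, so $u$ is injective. Let $G$ be a subsheaf of the cokernel. Its inverse image in $E'$ has $\ell=\ell(G)-1$, so that $\ell(G)\leqslant 0$. Hence the cokernel, which has $\ell=0$, is torsion-free and semistable.

(2) Let $E$ be stable of rank $r$ and degree $d$. The bundle $E^\vee\otimes E_0$ has negative degree, and therefore negative Euler characteristic. So there is a non-split extension
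\[0\longrightarrow E_0\longrightarrow E'\longrightarrow E\longrightarrow 0.\]
Suppose that a non-zero subsheaf $G$ of $E'$ satisfies $\ell(G)\geqslant 0$. Its image in $E$ has $\ell\leqslant 0$, and $G\cap E_0$ has $\ell\leqslant-1$ unless it is zero. Hence $G\cap E_0=0$, and $G$ is isomorphic to a non-zero subsheaf of $E$ with $\ell=0$. By stability this subsheaf is $E$, so the extension splits. This contradiction shows that $E'$ is stable.
\end{proof}

\begin{prop}\label{prop:family}
There are a projective variety $P$ and a family $\EE$ over $P$ whose classifying morphism $\rho:P\to M_C(r,d)$ is surjective.
\end{prop}

\begin{proof}
The integers $r+r_0$ and $d+d_0$ are coprime, since $r_1(d+d_0)-d_1(r+r_0)=-1$. So the projective variety $M'=M_C(r+r_0,d+d_0)$ parametrizes stable bundles and carries a universal bundle $\mathcal U$ (see \cite{Se}). Consider the coherent sheaf
\[\mathcal Q=R^1\pi_*(\mathcal U^\vee\otimes E_0\otimes\omega_C)\]
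on $M'$. Its formation commutes with base change. By relative duality, the projective scheme $P'$ of invertible quotients of $\mathcal Q$ parametrizes the pairs formed by a point $E'$ of $M'$ and a non-zero morphism $E_0\to E'$ up to a scalar. It carries a universal morphism $E_0\boxtimes\OO_{P'}(-1)\to\mathcal U_{P'}$ on $C\times P'$.

By Lemma \ref{lem:extension} (1), this morphism is injective at every closed point of $C\times P'$. Its cokernel is thus a vector bundle, whose restrictions to the fibres over $P'$ are semistable of rank $r$ and degree $d$. The image of the classifying morphism $P'\to M_C(r,d)$ is closed, and it contains the stable locus by Lemma \ref{lem:extension} (2). Since $g\geqslant 2$, the stable locus is dense, so this morphism is surjective. As $M_C(r,d)$ is irreducible, some irreducible component of $P'$ maps onto it. We take for $P$ this component with its reduced structure.
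\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{Br} H. Brenner, \emph{On a problem of Miyaoka}, in: Number fields and function fields---two parallel worlds, Progr. Math. \textbf{239}, Birkh\"auser, 2005, 51--59.

\bibitem{Di} S. Diaz, \emph{A bound on the dimensions of complete subvarieties of $\mathcal M_g$}, Duke Math. J. \textbf{51} (1984), 405--408.

\bibitem{DN} J.-M. Drezet and M. S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

\bibitem{DM} L. Ducrohet and V. B. Mehta, \emph{Density of vector bundles periodic under the action of Frobenius}, Bull. Sci. Math. \textbf{134} (2010), 454--460.

\bibitem{Fa} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

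\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Gi} D. Gieseker, \emph{Stable vector bundles and the Frobenius morphism}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 95--101.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{JP} K. Joshi and C. Pauly, \emph{Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves}, Adv. Math. \textbf{274} (2015), 39--75.

\bibitem{JRXY} K. Joshi, S. Ramanan, E. Z. Xia and J.-K. Yu, \emph{On vector bundles destabilized by Frobenius pull-back}, Compos. Math. \textbf{142} (2006), 616--630.

\bibitem{KS} S. Keel and L. Sadun, \emph{Oort's conjecture for $A_g\otimes\mathbb C$}, J. Amer. Math. Soc. \textbf{16} (2003), 887--900.

\bibitem{Kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compos. Math. \textbf{28} (1974), 287--297.

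\bibitem{KL} S. L. Kleiman and D. Laksov, \emph{On the existence of special divisors}, Amer. J. Math. \textbf{94} (1972), 431--436.

\bibitem{LP} H. Lange and C. Pauly, \emph{On Frobenius-destabilized rank-$2$ vector bundles over curves}, Comment. Math. Helv. \textbf{83} (2008), 179--209.

\bibitem{LS} H. Lange and U. Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. \textbf{156} (1977), 73--83.

\bibitem{La1} A. Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. \textbf{124} (2004), 571--586.

\bibitem{La2} A. Langer, \emph{Stability of vector bundles and reduction mod $p$}, preprint, 2026, arXiv:2610.14276.

\bibitem{Lt} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. (2) \textbf{101} (1975), 88--110.

\bibitem{LZ} L. Li and H. Zhang, \emph{Hecke curves in Frobenius strata of moduli space of rank $2$ vector bundles}, preprint, 2026, arXiv:2602.09879.

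\bibitem{Ma} M. Maruyama, \emph{Moduli of stable sheaves, II}, J. Math. Kyoto Univ. \textbf{18} (1978), 557--614.

\bibitem{MP} V. B. Mehta and C. Pauly, \emph{Semistability of Frobenius direct images over curves}, Bull. Soc. Math. France \textbf{135} (2007), 105--117.

\bibitem{MS} V. B. Mehta and S. Subramanian, \emph{The non-properness of the functor of $F$-trivial bundles}, preprint, 2014, arXiv:1409.2254.

\bibitem{Mi} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, in: Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 449--476.

\bibitem{Os} B. Osserman, \emph{The generalized Verschiebung map for curves of genus $2$}, Math. Ann. \textbf{336} (2006), 963--986.

\bibitem{Ra} S. Ramanan, \emph{The moduli spaces of vector bundles over an algebraic curve}, Math. Ann. \textbf{200} (1973), 69--84.

\bibitem{Se} C. S. Seshadri, \emph{Fibr\'es vectoriels sur les courbes alg\'ebriques}, Ast\'erisque \textbf{96}, Soci\'et\'e Math\'ematique de France, 1982.

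\end{thebibliography}

\end{document}
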